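# The finite-difference time-domain Green function at the source cell: a convergence proof and a grid-independent treatment of the local field problem in inhomogeneous lossy materials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The local density of states (LDOS) of a point emitter in a lossy material is infinite, and the finite value returned by the finite-difference time-domain (FDTD) method depends on the grid. It has been interpreted, on numerical evidence, as an average over one cell. Here we prove that it equals an explicit lattice term plus the continuum scattered Green function, up to an error that vanishes with the grid spacing. The result holds for bounded lossy structures of arbitrary shape, with first-order convergence for staircased smooth interfaces and second-order convergence for graded media. It yields the regularized Green function of a small emitter of any shape and refractive index, with no need to resolve the emitter on the grid. We also show where the cell-average interpretation fails.

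---

An emitter at $\mathbf r_0$ decays at a rate fixed by the imaginary part of the photon Green function (GF), $\mathbf G(\mathbf r_0,\mathbf r_0;\omega)$. Near the emitter one writes $\mathbf G=\mathbf g+\mathbf G^{\rm scatt}$, where $\mathbf g$ belongs to the unbounded host. If the host absorbs, ${\rm Im}\,\mathbf g$ diverges at coincident points [1,2]. A finite rate then requires a model of the emitter's size, shape and permittivity.

The real cavity model supplies one for a spherical emitter, in bulk [2], in a spherical body [3], and in more general bodies [4]. Van Vlack and Hughes [5] proposed that FDTD regularizes the GF automatically in any lossy structure. For a metal nanoparticle (MNP), they found that its LDOS matches the GF integrated over one cell to better than a percent. Tian *et al.* [6] obtained comparable agreement with finite elements. In both approaches the mesh is tied to the emitter size, and the evidence is numerical. The FDTD self-field was studied further by Schelew *et al.* [7]. Wang and Fan [8] expanded it analytically in vacuum and observed that one polarizable edge acts as a sphere. Convergence analyses exist for smooth fields on the Yee grid [9], for the discrete dipole approximation [10], and for static periodic composites [11]. We know of none for the field at a point source inside an open, lossy, discontinuous structure.

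In this Letter we give such an analysis (Theorem 1). We then use it to separate the emitter from the grid (Theorem 2), which also extends the real cavity formulas of [2–4] to arbitrary cavity shapes. All results are analytical.

We take $\mu=1$ and $k=\omega/c$, and define the outgoing GF by $\nabla\times\nabla\times\mathbf G-k^2\varepsilon\mathbf G=k^2\delta\,\mathbf I$. The normalized LDOS is $\rho_i=6\pi\,{\rm Im}\,G_{ii}/k^3$. We make three assumptions.

**(A)** The permittivity is bounded, ${\rm Im}\,\varepsilon\ge0$, and $\chi=\varepsilon-1$ has bounded support. For some $\theta$ and $c_0>0$, ${\rm Re}(e^{-i\theta}\varepsilon)\ge c_0$ everywhere. This last condition holds for any finite set of lossy metals and ordinary dielectrics.

**(B)** The source-free problem has no nonzero outgoing solution. By Poynting's theorem, this is automatic if ${\rm Im}\,\varepsilon>0$ wherever $\chi\neq0$.

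**(C)** In a ball of radius $d$ about $\mathbf r_0$, $\varepsilon$ equals a constant $\varepsilon_h=n^2$, with ${\rm Im}\,n\ge0$.

The Yee grid is cubic and unbounded, with spacing $\Delta$, a node at $\mathbf r_0$, and edges $e$ with midpoints $\mathbf r_e$. At frequency $\omega$, time stepping with $\Delta t=O(\Delta)$ gives the lattice version of the same equation, with $k$ replaced by $\tilde k=(2/c\Delta t)\sin(\omega\Delta t/2)=k+O(\Delta^2)$. Each edge carries the permittivity $\tilde\varepsilon_e$ that the update equations actually realize. We assume that these values obey (A) uniformly in $\Delta$, and equal $\tilde\varepsilon_h=\varepsilon_h+O(\Delta^2)$ in the ball. The lattice GF $G^\Delta(e,e')$ is the field on $e$ produced by a polarization $\delta_{e'}$ equal to $\Delta^{-3}$ on $e'$.

We identify a lattice field with the function whose $j$th component is constant on the cube of side $\Delta$ centered on each $j$-edge. The lattice susceptibility is then a diagonal matrix function $\chi^\Delta$, and we put $\delta\chi=\chi^\Delta-\chi$.

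We begin with the homogeneous host, whose GF has the Fourier symbol

$$
\mathbf g(\mathbf q)=\frac{k^2\mathbf I-\mathbf q\mathbf q/\varepsilon_h}{q^2-k^2\varepsilon_h-i0}. \tag{1}
$$

Its lattice counterpart $\mathbf g^\Delta$ follows by using $\tilde k$ and $\tilde\varepsilon_h$, and replacing $q_j$ by $\kappa_j=(2/\Delta)\sin(q_j\Delta/2)$ on the Brillouin zone $|q_j|\le\pi/\Delta$. At the source edge, cubic symmetry allows $\kappa_j^2\to\kappa^2/3$ under the integral. The on-site value is therefore exactly

$$
g_\Delta=-\frac1{3\tilde\varepsilon_h\Delta^3}+\frac{2\tilde k^2}{3\Delta}\,U(\tilde k^2\tilde\varepsilon_h\Delta^2),\qquad
U(z)=i\int_0^\infty e^{i(z-6)t}J_0(2t)^3\,dt . \tag{2}
$$

Here $U$ is the on-site GF of the simple cubic lattice. It satisfies $U(z)=W+i\sqrt z/4\pi+O(z)$, where $W=0.252731\ldots$ is Watson's constant [12]. Thus

$$
g_\Delta=-\frac1{3\tilde\varepsilon_h\Delta^3}+\frac{2W\tilde k^2}{3\Delta}+\frac{ik^3n}{6\pi}+O(\Delta), \tag{3}
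$$

which in vacuum is Eq. (51) of [8].

For the full structure we form a tensor $\mathbf G_0^\Delta$ from the six edges that meet at $\mathbf r_0$. Its $ii$ entry is the mean of $G^\Delta(e,e)$ over the two $i$-edges. Its $ij$ entry is the mean of $G^\Delta(e,e')$ over the four pairs of an $i$-edge and a $j$-edge. In a homogeneous medium, reflection symmetry gives $\mathbf G^\Delta_0=g_\Delta\mathbf I$.

**Theorem 1.** *Assume (A)–(C), and let $\delta\chi\to0$ in measure. For small $\Delta$ the outgoing lattice problem is uniquely solvable, and*

$$
\eta:=\big\|\mathbf G_0^\Delta-g_\Delta\mathbf I-\mathbf G^{\rm scatt}(\mathbf r_0,\mathbf r_0)\big\|\longrightarrow0 . \tag{4}
$$

*Suppose also that $\delta\chi=O(\Delta)$ outside a layer of thickness $O(\Delta)$ around the interfaces, as it is for staircasing or edgewise averaging. Then:*

*(i) $\eta=O(\Delta^{2s})$ for some $s>0$, if $\varepsilon$ is piecewise Lipschitz on finitely many Lipschitz domains, so that corners are allowed;*

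*(ii) $\eta=O(\Delta)$, if $\varepsilon$ is piecewise $C^1$ with finitely many disjoint closed $C^2$ interfaces;*

*(iii) $\eta=O(\Delta^2)$, if $\varepsilon$ is $C^2$ and $\tilde\varepsilon_e=\varepsilon(\mathbf r_e)+O(\Delta^2)$.*

The difficulty is that Eq. (4) extracts a finite term from a field of size $\Delta^{-3}$. We first prove consistency, stability and an error bound for square-integrable sources. An exact lattice identity then replaces the point source by a smooth one.

*Proof.* Fix a large ball $D$ that contains the structure and the ball in (C) with room to spare. Operators act on $L^2(D)^3$, with fields extended by zero. We write $\langle P',P\rangle=\int P'\cdot P$ without complex conjugation. Lattice operators act on a general field through its cell average $\Pi P$. Constants $C$ do not depend on $\Delta$, and $k\Delta\le1$. Define

$$
N(P)^2=\int\min\{1,\Delta^2(k^2+q^2)\}\,|\hat P(\mathbf q)|^2\frac{d^3q}{(2\pi)^3}.
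$$

Then $k\Delta\|P\|\le N(P)\le\|P\|$, and $N(P)\to0$ for fixed $P$. By Plancherel's theorem, $N(P)$ is comparable to $k\Delta\|P\|+\sup_{|\mathbf a|\le2\Delta}\|P(\cdot+\mathbf a)-P\|$. In particular, $\|P-\Pi P\|\le CN(P)$.

*Step 1: consistency.* We show that, for the host and likewise for vacuum,

$$
|\langle P',(\mathbf g^\Delta-\mathbf g)P\rangle|\le C\,N(P)\,N(P'). \tag{5}
$$

Let $P^\flat$ be the lattice Fourier transform of $\Pi P$, taken at the edge midpoints. Put $\mathbf q_m=\mathbf q+2\pi\mathbf m/\Delta$ for $\mathbf m\in\mathbb Z^3$, and $\sigma(\mathbf q)=\prod_j{\rm sinc}(q_j\Delta/2)$. Poisson summation gives, component by component,

$$
P^\flat(\mathbf q)=\sigma(\mathbf q)\hat P(\mathbf q)+\sum_{\mathbf m\ne0}\pm\,\sigma(\mathbf q_m)\hat P(\mathbf q_m).
$$

Since $\sum_{\mathbf m}\sigma(\mathbf q_m)^2=1$ and $0\le1-\sigma(\mathbf q)\le C\Delta^2q^2$ in the zone, the Cauchy–Schwarz inequality gives

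$$
|P^\flat-\hat P|\le C\Delta q\,b,\qquad b=\Delta q|\hat P|+\Big(\sum_{\mathbf m\ne0}|\hat P(\mathbf q_m)|^2\Big)^{1/2}.
$$

The $L^2$ norm of $b$ over the zone is at most $CN(P)$.

Choose a smooth radial cutoff $\psi$ that equals 1 for $q\le q_0=2k(1+|n|)$ and vanishes for $q\ge2q_0$. Split the continuum symbol with $\psi(\mathbf q)$ and the lattice symbol with $\psi(\boldsymbol\kappa)$.

The symbol $(1-\psi)\mathbf g$ is bounded, has gradient $O(1/q)$, and is uniformly Lipschitz in $k$ and $\varepsilon_h$. Also $|\boldsymbol\kappa-\mathbf q|\le C\Delta^2q^3$, and the segment joining these vectors stays between the radii $2q/\pi$ and $q$. The two high-frequency symbols therefore differ by $O(\Delta^2q^2)$. Inside the zone, the two integrands differ by at most

$$
C\big[\Delta^2q^2|\hat P||\hat P'|+\Delta q\,(b|\hat P'|+b'|\hat P|)+\Delta^2q^2bb'\big]\le Cbb', \tag{6}
$$

where primed quantities are evaluated at $-\mathbf q$. Outside the zone only the continuum contributes, and the weight in $N$ equals 1. Both regions satisfy the bound (5).

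In the low-frequency lattice integral, change variables from $\mathbf q$ to $\boldsymbol\kappa$. On the support of $\psi$, this map is the identity up to $O(\Delta^2)$, together with its derivatives. Both low-frequency integrals now have the form

$$
\int\frac{\Phi(\boldsymbol\kappa)}{\kappa^2-\nu^2-i0}\frac{d^3\kappa}{(2\pi)^3}=\int\check\Phi(\mathbf r)\frac{e^{i\nu r}}{4\pi r}\,d^3r,\qquad{\rm Im}\,\nu\ge0,
$$

with $\Phi$ smooth and supported in a fixed ball. Because $|\check\Phi|\le C\|\Phi\|_{C^4}(1+r)^{-4}$, this integral and its Lipschitz constant in $\nu$ are bounded by $C\|\Phi\|_{C^4}$. The two values of $\nu$ differ by $O(\Delta^2)$.

To compare the numerators, let $v$ be a smooth function. For each component, the midpoint rule gives

$$
\Delta^3\sum_e(\Pi P)_e\,v(\mathbf r_e)-\int Pv=\int(\Pi P-P)(v-\Pi v)+O(\Delta^2\|P\|)=O(\Delta N(P)).
$$

Take $v$ to be $e^{-i\mathbf q\cdot\mathbf r}$ times a monomial. Then $P^\flat-\hat P=O(\Delta N(P))$ in $C^4$ on bounded sets, while $\hat P=O(\|P\|)$ there. The low-frequency difference is thus at most

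$$
C\big[\Delta N(P)\|P'\|+\Delta N(P')\|P\|+\Delta^2\|P\|\|P'\|\big]\le CN(P)N(P'). \tag{7}
$$

This proves Eq. (5). It follows that $\mathbf g^\Delta$ is uniformly bounded and that $\|(\mathbf g^\Delta-\mathbf g)P\|\le CN(P)\to0$.

*Step 2: stability.* Let $K$ and $K^\Delta$ be the vacuum Green operators. The outgoing solutions are given by $\mathbf G=K(1-\chi K)^{-1}$ and $\mathbf G^\Delta=K^\Delta(1-\chi^\Delta K^\Delta)^{-1}$. Write $K=Z-B$, where the symbols are

$$
B=\frac{k^2\mathbf I+\mathbf q\mathbf q}{q^2+k^2},\qquad Z=\frac{2k^2(q^2\mathbf I-\mathbf q\mathbf q)}{(q^2+k^2)(q^2-k^2-i0)},
$$

and split $K^\Delta$ in the same way. The operators $Z$ and $Z^\Delta$ are compact on $L^2(D)^3$. Step 1 applies to $Z$ with an extra factor $q^{-2}$ at high frequency. The left sides of (6) and (7) then give $\|Z^\Delta-Z\|\le C\Delta$.

The operator $B$ is self-adjoint with $0\le B\le1$. Hence

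$$
T:=1+B^{1/2}\chi B^{1/2}=(1-B)+B^{1/2}\varepsilon B^{1/2} \tag{8}
$$

satisfies ${\rm Re}(e^{-i\theta}T)\ge c_0$ by (A), so $\|T^{-1}\|\le1/c_0$. It follows that $(1+\chi B)^{-1}=1-\chi B^{1/2}T^{-1}B^{1/2}$ is bounded. The same bound holds on the lattice, uniformly in $\Delta$. Thus $1-\chi K$ and $1-\chi^\Delta K^\Delta$ are Fredholm of index zero, and the first is invertible by (B).

Suppose the second had no uniform lower bound. Along a sequence $\Delta\to0$ there would be unit vectors $P_\Delta$ with $(1-\chi^\Delta K^\Delta)P_\Delta\to0$ and a weak limit $P$. The operators $K^\Delta$ and $\chi^\Delta$ are symmetric for our pairing and converge strongly. So $P=\chi KP$, and $P=0$. Compactness now gives $Z^\Delta P_\Delta\to0$. Therefore $(1+\chi^\Delta B^\Delta)P_\Delta\to0$, which contradicts the uniform bound just proved. Hence $(1-\chi^\Delta K^\Delta)^{-1}$ exists and is uniformly bounded for small $\Delta$.

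*Step 3: square-integrable sources.* For a source $f$, set $E=\mathbf Gf$, $P=f+\chi E$ and $X=(P,E)$. Then

$$
MX=(0,-f),\qquad M=\begin{pmatrix}K&-1\\-1&\chi\end{pmatrix},
$$

and $M$ is symmetric. By Step 2, its lattice version $M_\Delta$ has a uniformly bounded inverse. Put $\delta M=M_\Delta-M={\rm diag}(K^\Delta-K,\delta\chi)$. Two applications of the resolvent identity give

$$
\langle f',(\mathbf G^\Delta-\mathbf G)f\rangle=\langle X',\delta MX\rangle-\langle\delta MX',M_\Delta^{-1}\delta MX\rangle .
$$

With Eq. (5), this yields

$$
|\langle f',(\mathbf G^\Delta-\mathbf G)f\rangle|\le|\langle E',\delta\chi E\rangle|+C\big(N(P)+\|\delta\chi E\|\big)\big(N(P')+\|\delta\chi E'\|\big). \tag{9}
$$

The right side tends to zero for any $f,f'\in L^2$. For the rates, let $f$ and $f'$ be smooth and supported in the ball of (C).

In case (i) we use three standard facts.

- For $|s|<1/2$, $\chi$ is a bounded multiplier on the Sobolev space $H^s$ [13].
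- For $0<s<1/2$, $\int_D|E|^2\,{\rm dist}^{-2s}\le C\|E\|_{H^s}^2$, where dist is the distance to the interfaces [13].
- An operator that is bounded on a complex interpolation scale, and invertible at an interior point, is invertible at nearby points [14].

Let $\zeta$ be a smooth cutoff in $D$ that equals 1 on the structure and on the ball of (C). The operator $1-\chi K\zeta$ is bounded on $H^s(\mathbb R^3)$ for $|s|<1/2$ and invertible for $s=0$. So $P$ and $E$ lie locally in $H^s$ for some $s\in(0,1/2)$. Then $N(P)=O(\Delta^s)$, and the interface layer contributes $O(\Delta^{2s})$ to $\int|E|^2$. The bound (9) is $O(\Delta^{2s})$.

In case (ii), let $w$ be the convolution of $P$ with $e^{ikr}/4\pi r$, so that $w\in H^2_{\rm loc}$. Then $E=k^2w+\nabla V$ with $V=\nabla\cdot w$, and

$$
\nabla\cdot(\varepsilon\nabla V)=-\nabla\cdot(k^2\varepsilon w+f).
$$

This equation is strongly elliptic by (A). Transmission regularity for $C^2$ interfaces and piecewise $H^1$ flux data [15] makes $V$ piecewise $H^2$. So $E$ and $P$ are piecewise $H^1$. By the trace inequality, the layer contributes $O(\Delta)$ to $\int|E|^2$, and $\|P(\cdot+\mathbf a)-P\|^2=O(|\mathbf a|)$. The bound (9) is $O(\Delta)$.

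In case (iii) the same argument gives $E,P\in H^1$ locally. Thus $N(P)$ and $\|\delta\chi E\|$ are $O(\Delta)$. Moreover, $\delta\chi$ has size $O(\Delta)$ and cell mean $O(\Delta^2)$. Poincaré's inequality for $E'_jE_j$ on each cell gives $\langle E',\delta\chi E\rangle=O(\Delta^2)$.

*Step 4: point sources.* We adapt the finite propagation construction of [16]. Choose an even $h\in C_c^\infty(-d/8,d/8)$, normalized so that

$$
F(\lambda)=\int h(t)\cos(t\sqrt\lambda)\,dt
$$

satisfies $F(k^2\varepsilon_h)=1$. Let $\varphi$ be the function with Fourier transform $F(q^2)$. It is smooth, radial, and supported in $r\le d/8$. By the spherical mean-value formula, convolution with $\varphi$ reproduces every local solution of $(\nabla^2+k^2\varepsilon_h)v=0$.

On the lattice, put $\tau=\Delta/2$ and define

$$
F_\Delta(\lambda)=\tau\sum_{m\in\mathbb Z}h(m\tau)\,T_{|m|}(1-\tau^2\lambda/2),\qquad\varphi^e_\Delta=F_\Delta(-\nabla_\Delta^2)\,\delta_e, \tag{10}
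$$

where $T_m$ are the Chebyshev polynomials and $\nabla^2_\Delta$ is the seven-point Laplacian. The polynomial $F_\Delta$ has degree at most $d/4\Delta$, so $\varphi_\Delta^e$ is supported within $d/4$ of $e$.

Inside the ball of (C), $G^\Delta-g^\Delta$ solves the source-free lattice equation in its first argument and, by symmetry, in its second. Taking the lattice divergence shows that it is divergence-free there. Each component therefore obeys $-\nabla^2_\Delta v=zv$ with $z=\tilde k^2\tilde\varepsilon_h$. For edges meeting $\mathbf r_0$, we obtain the exact identity

$$
F_\Delta(z)^2\,(G^\Delta-g^\Delta)(e,e')=\langle\varphi_\Delta^e,(\mathbf G^\Delta-\mathbf g^\Delta)\varphi_\Delta^{e'}\rangle . \tag{11}
$$

For $\mathbf q$ in the zone, define $\xi$ by $\sin(\tau\xi/2)=\tau\kappa/2\le\sqrt3/2$. Then $T_m(1-\tau^2\kappa^2/2)=\cos m\tau\xi$. Poisson summation gives $F_\Delta(\kappa^2)=F(\xi^2)$ up to an error smaller than any power of $\Delta$. Since $\xi=q+O(\Delta^2q^3)$, $\xi\ge2q/\pi$, and $F$ decays rapidly,

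$$
|F_\Delta(\kappa^2)-F(q^2)|\le C\Delta^2(1+q)^{-4}.
$$

Hence $\varphi^e_\Delta=\Pi\varphi^e+O(\Delta^2)$ uniformly, where $\varphi^e$ is $\varphi(\mathbf r-\mathbf r_e)$ directed along $e$. At $\lambda=z$ the corresponding $\xi$ is $kn+O(\Delta^2)$, so the trapezoidal rule gives $F_\Delta(z)=1+O(\Delta^2)$.

By uniform boundedness, we may replace $\varphi_\Delta^e$ by $\varphi^e$ in Eq. (11) at a cost $O(\Delta^2)$. Equation (5) replaces $\mathbf g^\Delta$ by $\mathbf g$ at the same cost, and Eq. (9) replaces $\mathbf G^\Delta$ by $\mathbf G$. These estimates are uniform in $e$, since the $\varphi^e$ are small translates of one smooth function. What remains is

$$
\langle\varphi^e,(\mathbf G-\mathbf g)\varphi^{e'}\rangle=G^{\rm scatt}_{ij}(\mathbf r_e,\mathbf r_{e'}).
$$

This kernel is smooth, so the symmetric average over edges equals its value at $\mathbf r_0$ up to $O(\Delta^2)$. ∎

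We can now examine the cell-average interpretation. The regularization used in [5] integrates the GF over one cube [17]. By cubic symmetry, its homogeneous part is Eq. (3) with $W$ replaced by

$$
W_c=\frac{3\ln(2+\sqrt3)-\pi/2}{4\pi}=0.1894\ldots,
$$

the integral of $1/4\pi r$ over the centered unit cube. If this part is evaluated with $\tilde k$ and $\tilde\varepsilon_h$, Theorem 1 gives

$$
G^\Delta_{0,ii}-G_{ii}^{\rm cube}=\frac23(W-W_c)\frac{\tilde k^2}{\Delta}+O(\eta+\Delta). \tag{12}
$$

The divergent term is real. The two LDOS values therefore differ by $o(1)$, although each grows as $\Delta^{-3}$ in a lossy host. In case (ii) their relative difference is $O(\Delta^4)$. This proves and sharpens the observation of [5]. The real parts, which govern frequency shifts, separate as $0.0422\,k^2/\Delta$.

The realized permittivity is essential in this subtraction. Using the nominal $\varepsilon_h$ in $g_\Delta$ leaves an error of order $\Delta t^2/\Delta^3$, which eventually exceeds $\mathbf G^{\rm scatt}$.

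Assumption (C) cannot simply be dropped. Consider a flat face between media $\varepsilon_1$ and $\varepsilon_2$ that lies on a node plane, with the mean permittivity assigned to edges in that plane. Put the source on a normal edge in medium 1 that touches the face.

The source $f=\Delta^{3/2}\delta_e$ has unit norm and tends weakly to zero. As in Step 2, the compact part $Z^\Delta$ drops out, leaving

$$
\Delta^3G^\Delta(e,e)=-\langle f,B^\Delta(1+\chi^\Delta B^\Delta)^{-1}f\rangle+o(1).
$$

After rescaling to unit spacing, $B^\Delta$ tends strongly to the longitudinal projector, and $\chi^\Delta$ tends strongly to its two-half-space form. The inverses are uniformly bounded, so the limit is the electrostatic lattice problem. Direct substitution shows that image charges of strength $\beta=(\varepsilon_1-\varepsilon_2)/(\varepsilon_1+\varepsilon_2)$ solve it exactly. The same argument applies to the uniformly polarized continuum cell, whose central field is an $L^2$ functional by the mean-value formula. In both cases

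$$
\Delta^3G\to-\frac{1/3+\beta\,c_*}{\varepsilon_1},\qquad
c_*=\begin{cases}u_0-2u_1+u_2=0.1235\ldots&\text{(FDTD)},\\[2pt]\frac16-\frac1\pi\arcsin\frac1{10}=0.1348\ldots&\text{(cube)}.\end{cases} \tag{13}
$$

Here $u_m$ is the static lattice potential $m$ sites along an axis from a unit charge, and the combination is tabulated in Eq. (52) of [8]. The cube value comes from the solid angles subtended by the two charged faces of the image cell.

For a vacuum cell touching a lossy metal, the FDTD LDOS is thus 8% below the cell average, however fine the grid. A fixed emitter profile spread over many cells does converge in this situation, because Eq. (9) does not use (C).

Next we turn to the local field. Put $\mathbf r=\mathbf r_0+R\mathbf x$, and describe an emitter of size $R$ by two functions supported in $|\mathbf x|\le1$:

- Its permittivity is $\varepsilon_h+\alpha(\mathbf x)$, which is bounded, may be complex, and obeys the inequalities in (A).
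- Its transition polarization is $\mathbf f_R=R^{-3}\mathbf f(\mathbf x)$. The matrix $\mathbf f$ is real and square-integrable, with one column for each orientation.

The regularized GF that enters the golden rule is $\mathbf G^{\rm reg}=\langle\mathbf f_R,\mathbf G^{\rm cav}\mathbf f_R\rangle$. Here $\mathbf G^{\rm cav}$ includes the emitter's permittivity, and matrices are paired by $\int\mathbf a^{T}\mathbf b$.

Let $\Lambda$ be the longitudinal projector $\mathbf q\mathbf q/q^2$, restricted to the unit ball. Let $\mathbf g_1$ be the operator with kernel $(\mathbf I+\hat{\mathbf x}\hat{\mathbf x})/8\pi x$. One electrostatic problem for the emitter alone defines

$$
\mathbf p=(1+\alpha\Lambda/\varepsilon_h)^{-1}\mathbf f,\qquad\mathbf L=\int\mathbf p,\qquad\mathbf A_3=-\frac{\langle\mathbf f,\Lambda\mathbf p\rangle}{\varepsilon_h},\qquad\mathbf A_1=\langle\mathbf p,\mathbf g_1\mathbf p\rangle . \tag{14}
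$$

The inverse exists by the argument of Eq. (8), applied to $\varepsilon_h(1-\Lambda)+\Lambda^{1/2}(\varepsilon_h+\alpha)\Lambda^{1/2}$.

**Theorem 2.** *Under the hypotheses of Theorem 1, let $\mathbf G_0^\Delta$ be computed for the structure without the emitter. For all sufficiently small $R$ and $\Delta$,*

$$
\mathbf G^{\rm reg}=\frac{\mathbf A_3}{R^3}+\frac{k^2\mathbf A_1}{R}+\mathbf L^T\Big[\mathbf G_0^\Delta-g_\Delta\mathbf I+\frac{ik^3n}{6\pi}\mathbf I\Big]\mathbf L+O(R+\eta). \tag{15}
$$

*The constant in the error is independent of $R$, of $\Delta$, and of their ratio.*

*Proof.* We use a small-inclusion expansion, in the spirit of [18]. Expand $\mathbf g=(k^2+\nabla\nabla/\varepsilon_h)\,e^{iknr}/4\pi r$ at small $r$, and use the smoothness of $\mathbf G^{\rm scatt}$. On the emitter, in the variable $\mathbf x$, the operator $\mathbf G$ becomes $\Gamma+Y$, where $\Gamma=-\Lambda/\varepsilon_h$ and

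$$
Y\mathbf p=k^2R^2\,\mathbf g_1\mathbf p+R^3\Big[\frac{ik^3n}{6\pi}\mathbf I+\mathbf G^{\rm scatt}(\mathbf r_0,\mathbf r_0)\Big]\int\mathbf p+O(R^4\|\mathbf p\|).
$$

Dyson's equation gives $\mathbf G^{\rm cav}=\mathbf G(1-\alpha\mathbf G)^{-1}$. Since $\|Y\|=O(R^2)$, a Neumann series yields

$$
\mathbf G^{\rm cav}=\Gamma(1-\alpha\Gamma)^{-1}+(1-\Gamma\alpha)^{-1}Y(1-\alpha\Gamma)^{-1}+O(R^4).
$$

Pairing with $\mathbf f_R$ on both sides brings a factor $R^{-3}$. By symmetry, the first two terms give $R^{-3}[\mathbf A_3+\langle\mathbf p,Y\mathbf p\rangle]$. Theorem 1 then replaces $\mathbf G^{\rm scatt}(\mathbf r_0,\mathbf r_0)$ by $\mathbf G_0^\Delta-g_\Delta\mathbf I$. ∎

The grid error in Eq. (15) is not multiplied by any inverse power of $R$. The grid must resolve the structure and the distance $d$, but the emitter may be far smaller than a cell. One set of FDTD data serves every emitter size, shape and index.

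For a uniformly polarized sphere of radius $R$ and permittivity $\varepsilon_c$, normalized to $\int\mathbf f=\mathbf I$, the tensors in Eq. (14) are scalars:

$$
L=\frac{3\varepsilon_h}{2\varepsilon_h+\varepsilon_c},\qquad A_3=-\frac{3}{4\pi(2\varepsilon_h+\varepsilon_c)},\qquad A_1=\frac{L^2}{5\pi}.
$$

For real $\varepsilon_c$, dividing by the squared form factor $1-\varepsilon_ck^2R^2/5+\cdots$ gives the LDOS of a point dipole at the center. This recovers the spherical results of [2–4].

We can compare this with a cavity represented directly on the grid, by assigning $\varepsilon_c$ to the source edge. Dyson's equation is then scalar and exact, as in [8]. Dropping tildes and using Eq. (3) and Theorem 1, we find

$$
\frac{G^\Delta(e,e)}{1-(\varepsilon_c-\varepsilon_h)\Delta^3G^\Delta(e,e)}=-\frac{1}{(2\varepsilon_h+\varepsilon_c)\Delta^3}+L^2\Big[\frac{2Wk^2}{3\Delta}+\frac{ik^3n}{6\pi}+G^{\rm scatt}_{ii}\Big]+O(\eta+\Delta). \tag{16}
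$$

The leading term is that of a sphere of volume $\Delta^3$. The next term exceeds that of the uniformly polarized sphere by $0.0659\,L^2k^2/\Delta$. Because $L^2$ is complex in a lossy host, this discrepancy enters the LDOS and diverges as $\Delta\to0$. Equation (15) is free of it.

A one-edge cavity is also blind to shape, which is consistent with the agreement between spheres and cuboids noted in [5]. In the continuum, a uniformly polarized cavity has a single electrostatic pole only if its depolarizing field is uniform, by the spectral theorem applied to Eq. (14). This fails for a cube.

As an example, take the Drude MNP of [5], with $\varepsilon=\varepsilon_r-\omega_p^2/(\omega^2+i\gamma\omega)$, $\varepsilon_r=6$, $\hbar\omega_p=7.89$ eV and $\hbar\gamma=51$ meV. For $\gamma\ll\omega$, the leading terms of Eqs. (3) and (16) peak at $\omega_p/\sqrt{\varepsilon_r}$ and $\omega_p/\sqrt{\varepsilon_r+\varepsilon_c/2}$, respectively. The peak heights are

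$$
\rho^{\rm reg}=\frac{2\pi c^3}{\gamma\omega_p^2\Delta^3},\qquad\rho^{\rm cav}=\frac{3\pi c^3}{\gamma\omega_p^2\Delta^3}. \tag{17}
$$

For $\Delta=1$ nm, the first is $1.5\times10^7$ at 3.22 eV, compared with about $10^7$ at 3.23 eV in [5]. The second is larger by a factor 3/2 and does not depend on $\varepsilon_c$. This accounts for the unchanged peak height reported there for $\varepsilon_c=12$. We find that peak at 2.28 eV, compared with 2.24 eV for the spherical cavity simulated in [5].

The regularization schemes can be summarized as follows. The raw FDTD value gives the LDOS of a cell-sized, index-matched emitter that lies many cells from any interface. A one-edge cavity gives the LDOS of a cell-sized sphere to leading order. For other sizes or shapes, or to obtain the finite term that carries the effect of the surroundings, one should subtract Eq. (2) and use Eq. (15). An emitter that touches an interface must be resolved by the grid.

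In conclusion, we have proved that the FDTD self-field determines the continuum scattered GF, and through it the local-field-corrected GF of a small emitter of arbitrary shape in an inhomogeneous lossy structure. The results apply at fixed frequency to bounded nonmagnetic structures on a cubic grid. They do not include errors from absorbing boundary layers or finite run times, and the error constants depend on the geometry and the loss.
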